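\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Spectrality of self-affine measures with three digits]{Spectrality of self-affine measures with three digits:\\ real matrices and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\in M_n(\R)$ be expanding and let $D=\{0,d_1,d_2\}\subset\R^n$. We prove that the self-affine measure $\mu_{M,D}$ is spectral if and only if some linear factor of $(M,D)$ is an admissible integer pair. Equivalently, the mask polynomial of $D$ has a zero $\xi$ such that $\langle M^kd,\xi\rangle\in\Z$ for all $k\ge1$ and $d\in D$. Nothing is assumed about the dimension, the entries of $M$ or the position of the digits. This extends a theorem of Liu, Zhang, Wang and Chen on planar integer data with non-collinear digits, and answers their question about collinear digits. The same characterization holds for two digits and for any number of consecutive collinear digits. It fails for general sets of four digits.
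\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a \emph{spectrum} of $\mu$. The notion goes back to Fuglede \cite{F}, who conjectured that Lebesgue measure on a set is spectral exactly when the set tiles by translations. Tao \cite{T} disproved this in high dimensions. Jorgensen and Pedersen \cite{JP} found the first non-atomic singular spectral measure, and self-affine measures have been at the centre of the subject since then.

Let $M\in M_n(\R)$ be \emph{expanding}, that is, all its eigenvalues have modulus greater than one. Let $D\subset\R^n$ be finite and let $\delta_D$ be the uniform probability measure on $D$. The \emph{self-affine measure} and the \emph{mask polynomial} of these data are
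\[
\mu_{M,D}=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\cdots,\qquad
m_D(\xi)=\frac1{\#D}\sum_{d\in D}e^{2\pi i\langle d,\xi\rangle}.
\]
Translating $D$ only translates the measure, so we assume $0\in D$. The measure is supported on the $M$-invariant subspace $E$ spanned by the sets $M^kD$, $k\ge0$. The main source of spectral examples is the following condition.

\begin{de}\label{de:adm}
Let $M\in M_n(\Z)$ be expanding and let $D\subset\Z^n$ be finite. The pair $(M,D)$ is \emph{admissible} if there is $\Sigma\subset\Z^n$ with $\#\Sigma=\#D$ for which the matrix $(\#D)^{-1/2}\big[e^{2\pi i\langle M^{-1}d,s\rangle}\big]_{d\in D,\,s\in\Sigma}$ is unitary.
\end{de}

The next theorem is due to {\L}aba and Wang \cite{LW} on the line and to Dutkay, Haussermann and Lai in general.

\begin{thm}[{\cite[Theorem 1.3]{DHLai}}]\label{th:DHL}
If $(M,D)$ is admissible, then $\mu_{M,D}$ is spectral.
\end{thm}

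Much less is known in the converse direction. On the line, Dai \cite{Dai} and Dai, He and Lau \cite{DHLau} proved that for $M>1$ and $D=\{0,1,\dots,N-1\}$ the measure is spectral only if $M\in N\Z$. Recently Lu \cite{Lu} showed that $M$ must be an integer for every set of integer digits.

In the plane, the basic case is that of three digits. For $D=\{0,e_1,e_2\}$, An, He and Tao \cite{AHT} treated all integer matrices. Real matrices have been treated when they have a special shape: scalar \cite{DL}, diagonal \cite{DFY} or triangular \cite{CA}; see also \cite{LDL}. For general integer digits, Liu, Zhang, Wang and Chen \cite{LZWC} completed the work of \cite{CL,LiuW} as follows.

\begin{thm}[\cite{CL,LiuW,LZWC}]\label{th:old}
Let $M\in M_2(\Z)$ be expanding and let $D=\{0,d_1,d_2\}\subset\Z^2$ be non-collinear. Then $\mu_{M,D}$ is spectral if and only if $(QMQ^{-1},QD)$ is admissible for some $Q\in GL_2(\Q)$.
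\end{thm}

(The preprint version of \cite{LZWC} has $Q\in M_2(\Z)$, but the matrices used in its proof are rational.) The paper \cite{LZWC} ends by asking what happens for collinear digits. In higher dimensions there are sufficient conditions for consecutive collinear digits \cite{LL}, and there are some necessary conditions. Wang and Tang \cite{WT} proved that an integral measure with $2\le\#D\le6$ and $\gcd(\#D,\det M)=1$ is not spectral. Liu and Zhou \cite{LZ} gave a non-spectrality criterion based on counting zeros. These results leave the following question open, already for real $2\times2$ matrices.

\smallskip
{\bf (Qu 1):} For which expanding $M\in M_n(\R)$ and which three-element sets $D\subset\R^n$ is $\mu_{M,D}$ spectral?
\smallskip

Our main result is a complete answer.

\begin{thm}\label{th:three}
Let $M\in M_n(\R)$ be expanding and let $D=\{0,d_1,d_2\}\subset\R^n$ have three elements. The following statements are equivalent.
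\begin{enumerate}[{\rm (i)}]
\item $\mu_{M,D}$ is spectral.
\item There is $\xi\in\R^n$ with $m_D(\xi)=0$ and $\langle M^kd,\xi\rangle\in\Z$ for all $k\ge1$ and $d\in D$.
\item There are a linear surjection $Q:E\to\R^s$, injective on $D$, and an expanding matrix $M'\in M_s(\Z)$ such that $QM=M'Q$ on $E$, $QD\subset\Z^s$, and $(M',QD)$ is admissible.
\end{enumerate}
\end{thm}

The map $Q$ cannot always be taken invertible (Example \ref{ex:1}), and the equivalence of (i) and (iii) fails for four digits (Remark \ref{re:four}).

The proof uses only one property of three-element sets. Let $B\subset\Z^r$ with $0\in B$ and $N=\#B\ge2$. We say that $B$ is \emph{of subgroup type} if the zeros of $m_B$ in $\T^r=\R^r/\Z^r$ are exactly the nonzero elements of a subgroup $H$ of order $N$. Examples are $\{0,e_1,e_2\}$ with $H$ generated by $(\frac13,\frac23)^t$, the set $\{0,1,\dots,N-1\}$ with $H=\frac1N\Z/\Z$, and $\{0,e_1,e_2,-e_1-e_2\}$ with $H=\frac12\Z^2/\Z^2$. Planar integer images of the last set were studied in \cite{CLW}.

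\begin{thm}\label{th:main}
Let $M\in M_n(\R)$ be expanding, let $B\subset\Z^r$ be of subgroup type with subgroup $H$, and let $D=AB$, where $A:\R^r\to\R^n$ is linear and injective on $B$. Then statements {\rm (i)} and {\rm (iii)} of Theorem \ref{th:three} are both equivalent to the following one.
\begin{enumerate}
\item[{\rm (ii$'$)}] For every $h\in H$ there is $\xi\in\R^n$ with $A^*\xi\equiv h\pmod{\Z^r}$ and $A^*M^{*k}\xi\in\Z^r$ for all $k\ge1$.
\end{enumerate}
\end{thm}

For collinear digits and for integer data the criterion becomes a divisibility test.

\begin{cor}\label{co:line}
Let $M\in M_n(\R)$ be expanding, let $v\ne0$, and let $f\in\R[x]$ be the monic polynomial of least degree with $f(M)v=0$.
\begin{enumerate}[{\rm (i)}]
\item Let $D=\{0,1,\dots,N-1\}v$ with $N\ge2$. Then $\mu_{M,D}$ is spectral if and only if $f$ has a monic divisor $g\in\Z[x]$ with $N\mid g(0)$.
\item Let $D=\{0,a,b\}v$ with distinct nonzero coprime integers $a,b$. Then $\mu_{M,D}$ is spectral if and only if $\{a,b\}\equiv\{1,2\}\pmod 3$ and $f$ has a monic divisor $g\in\Z[x]$ with $3\mid g(0)$.
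\end{enumerate}
\end{cor}

\begin{cor}\label{co:int}
Let $M\in M_n(\Z)$ be expanding, let $D=\{0,d_1,d_2\}\subset\Z^n$, and let $L$ be the group generated by the sets $M^kD$, $k\ge0$. Then $\mu_{M,D}$ is spectral if and only if some homomorphism $L/ML\to\Z/3\Z$ maps $D$ onto $\Z/3\Z$. In that case $Q$ can be taken to be an isomorphism with $QL=\Z^s$.
\end{cor}

Let us describe the proof. The hard implication is (i)$\Rightarrow$(ii$'$). A spectrum need not lie in a lattice or have a tree structure, so we treat it as a tiling of a probability space by boxes. Suppose that (ii$'$) fails. Then the frequencies satisfy a parity check (Lemma \ref{le:parity}), and we use it in two ways.

\textbf{Step I.} A frequency with rational coordinates splits into two components, according to whether the corresponding eigenvalues of $M$ are algebraic integers. We show that in every orthogonal set inside a fixed lattice, the frequencies with a large non-integral component have small total mass (Proposition \ref{pr:tail}). To do so we use the parity check to change the probability measure in a way that enlarges all their boxes at once.

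\textbf{Step II.} A character sum shows that a spectrum contains frequencies of total mass at least one which lie in this lattice and have an arbitrarily large non-integral component. This contradicts Step I. The character sum is modelled on the chessboard theorem of Kisielewicz and Przes{\l}awski for cube packings \cite{KP}.

Section 2 contains the lemmas on boxes and on recurrent sequences. Section 3 carries out Step I. In Section 4 we carry out Step II, prove the results stated above, and close with examples and an open problem.

\section{Preliminaries}

We keep the notation of Theorem \ref{th:main} and write $\mu=\mu_{M,D}$, $e(t)=e^{2\pi it}$ and $\N=\{1,2,\dots\}$. Vectors in $\R^r$ are also regarded as points of $\T^r$, and $\equiv$ denotes congruence modulo $\Z^r$. Characters take values in $\R/\Z$. Intervals are intervals of integers. The letters $C,c$ denote positive constants that depend only on $M,A,B$ and on constants already fixed.

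Put $p=|m_B|^2$. The matrix $N^{-1/2}[e(\langle b,h\rangle)]_{b\in B,h\in H}$ is unitary, so $\sum_{h\in H}p(x+h)=1$ for all $x$. A \emph{weight} is any function $Y:\T^r\to[0,1]$ whose sum over each coset of $H$ is $1$. Thus $p$ is a weight. So is the indicator of a \emph{transversal}, that is, of a set meeting each coset exactly once.

For $\xi\in\R^n$ and a finite set $S\subset\N$, put
\[
\xi_k=A^*M^{*-k}\xi\in\R^r\quad(k\in\Z),\qquad
\mu_S=\mathop{*}_{k\in\N\setminus S}\delta_{M^{-k}D}.
\]
Then $\mu_\emptyset=\mu$ and $|\hat\mu_S(\xi)|^2=\prod_{k\in\N\setminus S}p(\xi_k)$. We call $\Lambda$ a \emph{bi-zero set} of $\mu_S$ if its exponentials are orthogonal in $L^2(\mu_S)$. This means that for distinct $\lambda,\lambda'\in\Lambda$,
\begin{equation}\label{eq:orth}
\lambda_k-\lambda'_k\in H\setminus\{0\}\quad\text{for some }k\in\N\setminus S.
\end{equation}
For a bi-zero set, the function $\xi\mapsto\sum_{\lambda\in\Lambda}|\hat\mu_S(\lambda-\xi)|^2$ is continuous and at most $1$. It is identically $1$ exactly when $\Lambda$ is a spectrum \cite{JP}.

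The argument for part (ii) of the first lemma is familiar from the study of Moran measures; see \cite{DLi}.

\begin{lemma}\label{le:box}
Let $S\subset\N$ be finite and let $Y_k$, $k\in\N$, be weights.
\begin{enumerate}[{\rm (i)}]
\item If $\Lambda$ is a bi-zero set of $\mu_S$, then $\sum_{\lambda\in\Lambda}\prod_{k\in\N\setminus S}Y_k(\lambda_k)\le1$.
\item If $\Lambda$ is a spectrum of $\mu$, then $\sum_{\lambda\in\Lambda}|\hat\mu_S(\lambda)|^2\prod_{k\in S}Y_k(\lambda_k)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k$, form a random transversal $R_k$ by choosing a point of each coset with the probabilities given by $Y_k$, all choices being independent. Only the countably many cosets $\lambda_k+H$ matter. By \eqref{eq:orth}, the events $\{\lambda_k\in R_k\text{ for all }k\in\N\setminus S\}$, $\lambda\in\Lambda$, are disjoint. This proves (i).

For (ii), we claim that if $\Lambda$ is a spectrum of $\mu_S$, $k\notin S$, and $R$ is a transversal, then $\Lambda_R=\{\lambda\in\Lambda:\lambda_k\in R\}$ is a spectrum of $\mu_{S\cup\{k\}}$. It is a bi-zero set by \eqref{eq:orth}. Take $\xi$ with $\xi_k\notin\lambda_k+H$ for all $\lambda\in\Lambda$. Such $\xi$ are dense, since $A\neq0$. Put $\Phi(x)=\sum_{\lambda_k\equiv x}|\hat\mu_{S\cup\{k\}}(\lambda-\xi)|^2$. Then
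\[
1=\sum_{x\in\T^r}p(x-\xi_k)\Phi(x)\le\sum_{Z\in\T^r/H}\max_{x\in Z}\Phi(x)\le1,
\]
where the last step is Bessel's inequality for a transversal of maximizers. Since $p(x-\xi_k)>0$ on every coset $\lambda_k+H$, the function $\Phi$ is constant on cosets. Hence $\sum_{x\in R}\Phi(x)=1$, and the claim follows by continuity in $\xi$. Applying it repeatedly gives (ii) for indicators of transversals. Averaging over the random $R_k$ gives (ii) in general.
\end{proof}

All quantities above depend only on the sequence $(\xi_k)_{k\in\Z}$, and from now on we identify a frequency with its sequence. These sequences form a real vector space $V$ of dimension at most $n$. The shift $(\sigma a)_k=a_{k+1}$ is an automorphism of $V$ whose eigenvalues have modulus less than $1$. By the Cayley--Hamilton theorem, an element of $V$ is determined by any $n$ consecutive terms. Put
\[
\|a\|_t=\Big(\sum_{k\ge t}|a_k|^2\Big)^{1/2}.
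\]
This is comparable to $\max_{0\le j<n}|a_{t+j}|$, and $\|a\|_t\le\|a\|_{t-1}\le C_0\|a\|_t$ for a constant $C_0\ge2$. Condition (ii$'$) says that the subgroup
\[
H_0=\{h\in H:\text{ some }a\in V\text{ has }a_0\equiv h\text{ and }a_k\equiv0\text{ for all }k<0\}
\]
is all of $H$.

Let $V_\Q$ be the space of rational sequences in $V$; its dimension over $\Q$ is at most $n$. The spaces $V_j=\{a\in V:a_1,\dots,a_j\in\Q^r\}$, $j\ge n$, are finite-dimensional over $\Q$ and decrease with $j$. So they are constant from some $J_0\ge n$ on. Then $\sigma V_{J_0}\subset V_{J_0}$, hence $\sigma V_{J_0}=V_{J_0}$ and $V_{J_0}=V_\Q$. In particular,
\[
\LL=\{a\in V:Na_k\in\Z^r\text{ for }1\le k\le J_0\}
\]
is a finitely generated subgroup of $V_\Q$.

Split $V_\Q=U\oplus W$ into $\sigma$-invariant subspaces so that the eigenvalues of $\sigma^{-1}$ are algebraic integers on $U$ and are not algebraic integers on $W$. Write $a=a^U+a^W$ accordingly. For every $l\ge1$ the characteristic polynomials of $\sigma^l$ on $U$ and $W$ are coprime. So the projection onto $W$ lies in the algebra $\Q[\sigma^l]$ of operators on $V_\Q$. Taking $l=1$, we get:
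\begin{enumerate}
\item[(A)] For $a\in V_\Q$, the term $a_j^W$ is a rational combination of $a_k,\dots,a_{k+n-1}$, with coefficients depending only on $j-k$.
\end{enumerate}
Fix $m\ge1$ for which $\dim\Q[\sigma^m]$ is least. Then $\Q[\sigma^{ml}]=\Q[\sigma^m]$ for all $l\ge1$. A \emph{class} will mean a residue class modulo $m$. A \emph{progression} will mean an $n$-term arithmetic progression with difference $ml$, $l\ge1$. The algebra $\Q[\sigma^m]$ contains $\sigma^{-m}$ and is spanned by the operators $\sigma^{mli}$, $0\le i<n$. This gives:
\begin{enumerate}
\item[(B)] If $\Pi$ is a progression and $j$ lies in its class, then for $a\in V_\Q$ the term $a^W_j$ is a rational combination of the $a_k$, $k\in\Pi$, with coefficients depending only on $\Pi-j$.
\end{enumerate}
Finally, a rational subspace is cut out by integer linear forms, so:
\begin{enumerate}
\item[(C)] If $F$ is a subspace of $\Q^d$, every point of $N^{-1}\Z^d$ that is close enough to $F$ lies in $F$.
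\end{enumerate}

An element of $W$ can have bounded denominators at two distant places only if it is large.

\begin{lemma}\label{le:grow}
There is $\gamma>0$, and for each $q\in\N$ there is $c(q)>0$, with the following property. Let $s\le t$, and let $w\in W$ be not identically zero on some class. If $qw_k\in\Z^r$ for all $k$ of this class in $[s,s+mn)\cup[t,t+mn)$, then $\|w\|_t\ge c(q)e^{\gamma(t-s)}$.
\end{lemma}

\begin{proof}
We may assume that $s$ and $t$ lie in the class; put $l=(t-s)/m$. Some coordinate of $(qw_{s+mj})_{j\in\Z}$ is a nonzero rational sequence. Its minimal polynomial divides the characteristic polynomial of $\sigma^m$ on $W$. Write it, up to a scalar, as $f_1f_2$ with $f_1\in\Z[x]$ primitive and $f_2$ irreducible of degree $d\ge1$. There are finitely many possibilities, and $\deg f_1+d\le n$.

Applying $f_1$ to the sequence gives a nonzero sequence $(y_j)$ annihilated by $f_2$. So $y_j=\operatorname{Tr}(\beta\alpha^j)$, where $f_2(\alpha)=0$ and $0\ne\beta\in\Q(\alpha)$. For $0\le j<d$ we have $y_j,y_{l+j}\in\Z$ and $|y_{l+j}|\le Cq\|w\|_t$. The trace form is nondegenerate. Hence $q_0\beta$ and $q_0\beta\alpha^l$ are algebraic integers for some $q_0\in\N$ depending only on $\alpha$, and all conjugates of $q_0\beta\alpha^l$ have modulus at most $Cq\|w\|_t$.

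Since $\alpha^{-1}$ is not an algebraic integer, $\alpha$ has positive valuation at some prime ideal $\mathfrak p$. Thus $q_0\beta\alpha^l\in\mathfrak p^l$, and taking norms gives $2^l\le(Cq\|w\|_t)^d$. The lemma follows with $\gamma=(\log2)/(mn)$.
\end{proof}

Define the \emph{height} of $a\in V_\Q$ by $\ell(a)=\max\{t:\|a^W\|_t\ge1\}$, with $\ell(a)=-\infty$ if $a^W=0$. Then
\begin{equation}\label{eq:height}
\|a^W\|_t\le C_0^{\max(0,\,\ell(a)+1-t)}.
\end{equation}
The next lemma is a version of the logarithmic Fourier decay used for rational ratios in \cite{Dai,DHLau}.

\begin{lemma}\label{le:decay}
There are $\delta_1>0$ and $C_1\in\N$ such that, for every $a\in V_\Q$ with $a^W\neq0$ and every $y\in\N$, some $k\in[\ell(a)-C_1y,\ell(a)-y]$ satisfies $\dist(a_k,H)>\delta_1$.
\end{lemma}

\begin{proof}
Put $w=a^W$, $\ell=\ell(a)$ and $t=\ell-y-(m+1)n$. Suppose that $s\le t$ and that $\dist(a_k,H)\le\delta_1$ on $[s,\ell-y]$. It suffices to show that $t-s\le Cy$.

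By (A), there are a fixed $q\in\N$ and vectors $z_k\in\Z^r$ with $|qw_k-z_k|\le C\delta_1$ for $s\le k\le t+mn$. If $\delta_1$ is small, (C) shows that any $n+1$ consecutive $z_k$ are consecutive terms of an element of $W$. Since $n$ terms determine such an element, there is a single $w'\in W$ with $qw'_k=z_k$ on $[s,t+mn]$. For small $\delta_1$ we have $\|w-w'\|_t\le\frac12$, while $\|w\|_t\ge1$. Hence $w'\ne0$, and Lemma \ref{le:grow} and \eqref{eq:height} give
\[
c(q)e^{\gamma(t-s)}\le\|w'\|_t\le2C_0^{\ell+1-t}.
\]
Therefore $t-s\le Cy$.
\end{proof}

The failure of (ii$'$) enters the proof only through the following parity check.

\begin{lemma}\label{le:parity}
Suppose that $H_0\ne H$. For each $q\in\N$ there is $P\ge n$ with the following property. For every interval $I$ whose length is a positive multiple of $2P$, there are nonzero characters $\chi_k$ of $H$, $k\in I$, such that
\[
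\sum_{k\in I}\chi_k(a_k)=0
\]
whenever $a\in V_\Q$, $a_k\in H$ for $k\in I$, and $qa_k^W\in\Z^r$ for all $k$ within distance $P$ of $I$.
\end{lemma}

\begin{proof}
Let $f\in\Z[x]$ be primitive with $f(\sigma)=0$ on $V_\Q$. Since $f$ is nonzero modulo every prime, the ring $\Z[x,x^{-1}]/(f,Nq)$ is finite. Hence there are $P_1\in\N$ and $g\in\Z[x,x^{-1}]$ with $1-x^{-P_1}=Nq\,g$ modulo $f$. Let $P\ge n$ be a multiple of $P_1$ such that the exponents of $g$ lie in $[-P,P]$. Multiplying by $1+x^{-P_1}+\dots+x^{P_1-P}$, we see that for $v\in V_\Q$,
\begin{equation}\label{eq:per}
Nq\,v_j\in\Z^r\text{ for all }j\in[k-2P,k+P]\quad\Longrightarrow\quad v_k\equiv v_{k-P}.
\end{equation}

By shifting, assume $\max I=0$. Let $\mathcal G$ be the group of all $v\in V$ with $v_k\equiv0$ for $k\le-P$ and $v_k\in H$ for $-P<k\le0$. We choose nonzero characters $\theta_0,\theta_{-1},\dots,\theta_{1-P}$ of $H$, in this order, so that $\sum_{j=k}^0\theta_j(v_j)=0$ on
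\[
\mathcal G_k=\{v\in\mathcal G:v_j\equiv0\text{ for all }j<k\}.
\]
Suppose that the $\theta_j$ with $j>k$ have been chosen. On $\mathcal G_k$, the homomorphism $v\mapsto-\sum_{j>k}\theta_j(v_j)$ vanishes when $v_k\equiv0$. So it defines a character of the group $\{v_k:v\in\mathcal G_k\}\subset H_0$. Since $H_0\ne H$, this character has at least two extensions to $H$. Let $\theta_k$ be a nonzero one.

Define $\chi_{k-iP}=(-1)^i\theta_k$ for $-P<k\le0$ and $0\le i<|I|/P$. Let $a$ be as in the statement. Then $Nq\,a^U_k\in\Z^r$ for $k\in I$. This extends to all $k\le0$, because $\sigma^{-1}$ satisfies on $U$ a monic integer polynomial of degree at most $n$. Put $v=a^U-\sigma^{-P}a^U$. Applying \eqref{eq:per} to $a^U$ gives $v_k\equiv0$ for $k\le-P$. Applying it to $a^W$ gives $v_k\equiv a_k-a_{k-P}$ whenever $k,k-P\in I$. In particular $v\in\mathcal G$, and
\[
\sum_{k\in I}\chi_k(a_k)=\sum_{0\le i<|I|/(2P)}\ \sum_{-P<k\le0}\theta_k(v_{k-2iP})=0.\qedhere
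\]
\end{proof}

We also need a standard transference principle from the geometry of numbers.

\begin{lemma}\label{le:trans}
Let $\Gamma$ be a lattice of full rank in a Euclidean space of dimension $d$. Let $\psi$ be a character of $\Gamma$ that vanishes on all vectors of length at most $1$. Then $\psi$ is the reduction modulo $\Z$ of a linear form whose norm is bounded in terms of $d$ alone.
\end{lemma}

\begin{proof}
By Hermite's theorem, $\Gamma$ has a basis $g_1,\dots,g_d$ with $\prod|g_i|\le C(d)\det\Gamma$. By Hadamard's inequality, the dual basis satisfies $|g_i^*|\le C(d)/|g_i|$. Let $t_i\in[0,1)$ represent $\psi(g_i)$, so that $t_i=0$ unless $|g_i|>1$. The form $\sum t_ig_i^*$ has norm at most $dC(d)$.
\end{proof}

\section{A tail estimate for bi-zero sets}

Throughout this section we assume $H_0\ne H$. Our goal is the following estimate, whose constants do not depend on $\Lambda$.

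\begin{pro}\label{pr:tail}
For each $s\ge0$ there are $C,c>0$ such that, if $\#S\le s$ and $\Lambda\subset\LL$ is a bi-zero set of $\mu_S$, then
\[
\sum_{\lambda\in\Lambda,\ \ell(\lambda)>T}|\hat\mu_S(\lambda)|^2\le CT^{-c}\qquad(T\ge1).
\]
\end{pro}

We first fix some constants. By van der Waerden's theorem, there is $n_0$ such that every two-colouring of $n_0$ consecutive elements of a class contains a monochromatic progression. By (B), there are $q\in\N$ and $C_2>0$ with the following property. If $j$ and a progression $\Pi$ lie among $n_0$ consecutive elements of a class, then for all $a\in V_\Q$ and $\delta>0$,
\begin{equation}\label{eq:vdw}
\dist(a_k,H)\le\delta\ \text{ for all }k\in\Pi\quad\Longrightarrow\quad\dist(qa_j^W,\Z^r)\le C_2\delta .
\end{equation}
Take $P$ from Lemma \ref{le:parity} for this $q$, and put $P'=mn_0P$. Around an integer $t$ we consider the nested windows
\[
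I_i=\big(t-(i+1)P',\ t+(i+1)P'\big]\quad(0\le i\le m+1),\qquad I=I_{m+1}.
\]
The length $\Delta$ of $I$ does not depend on $t$. A class is \emph{visible} in a set $K\subset\Z$ if $K$ contains a progression in that class. Let $\nu(K)\le m$ be the number of classes visible in $K$.

The first lemma turns the parity check into an approximate linear relation. The characters in it may have very large frequencies, which does no harm later.

\begin{lemma}\label{le:rel}
For all sufficiently small $\delta>0$ there is $t_0$ such that the following holds for $t\ge t_0$. Let $0\le i\le m$, $K\subset I_i$ and $G=I_i\setminus K$. Let $G'$ be the set of $j\in I_{i+1}$ whose class is not visible in $K$. Let $X\subset\LL$ be a finite set whose elements satisfy
\[
\|a^W\|_t\le2e^{\gamma t/2},\quad
\dist(a_j,\Z^r)\le2\delta\ \ (j\in G),\quad
\dist(qa^W_j,\Z^r)\le2C_2\delta\ \ (j\in G').
\]
Then there are characters $\phi_k$ of $\T^r$, $k\in K$, each nonzero on $H$, such that
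\[
\cos\Big(2\pi\sum_{k\in K}\phi_k(a_k)\Big)\ge\frac12\qquad(a\in X).
\]
\end{lemma}

\begin{proof}
Let $\chi_k$ be the characters of Lemma \ref{le:parity} for the interval $I_i$, and put $\chi=\sum_{k\in K}\chi_k$, a character of $H^K$. On $\Gamma_0=\LL\times(\Z^r)^G\times(\Z^r)^{G'}$ consider the quadratic form
\[
|(a,z,z')|^2=\varepsilon^2\|a^U\|_t^2+e^{-3\gamma t/2}\|a^W\|_t^2
+\delta_0^{-2}\sum_{j\in G}|a_j-z_j|^2+\delta_0^{-2}\sum_{j\in G'}|qa_j^W-z'_j|^2 .
\]
Here $\delta_0\in(0,1)$ is a constant fixed below, and $\varepsilon>0$ is so small that $\varepsilon\|a^U\|_t\le\delta$ on $X$. The form is positive definite on $\Gamma_0\otimes\R$, a space of dimension at most $n+2r\Delta$. The homomorphism
\[
\Theta:\Gamma_0\to(\T^r)^K,\qquad\Theta(a,z,z')=(a_k)_{k\in K},
\]
has finite image. Hence $\Gamma=\Theta^{-1}(H^K)$ has finite index in $\Gamma_0$.

We claim that $\chi\circ\Theta$ vanishes on every $(a,z,z')\in\Gamma$ of length at most $1$. Consider a class visible in $K$. By (B), the terms of $a^W$ in this class have bounded denominators on $[t,t+mn)$. The same is true on $[1,1+mn)$, since $a\in\LL$. As $\|a^W\|_t\le e^{3\gamma t/4}$, Lemma \ref{le:grow} shows that $a^W$ vanishes on the class once $t$ is large.

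Next apply (C) to the image of $V_\Q$ under
\[
b\mapsto\big((b_k)_{k\in K},(b_j)_{j\in G},(qb_j^W)_{j\in G'}\big).
\]
By shift invariance, this image is one of finitely many subspaces, independently of $t$. So if $\delta_0$ is small enough, there is $b\in V_\Q$ with $b_k=a_k$ on $K$, $b_j=z_j$ on $G$, and $qb^W_j=z'_j$ on $G'$. By (B), $b^W=a^W=0$ on the visible classes. Thus $b_k\in H$ on $I_i$ and $qb_j^W\in\Z^r$ on $I_{i+1}$. Lemma \ref{le:parity} now gives
\[
0=\sum_{k\in I_i}\chi_k(b_k)=\sum_{k\in K}\chi_k(a_k),
\]
which proves the claim.

By Lemma \ref{le:trans}, there is a linear form $\varphi$ of bounded norm on $\Gamma_0\otimes\R$ that agrees with $\chi\circ\Theta$ modulo $\Z$ on $\Gamma$. Therefore
\[
\phi(\Theta(g)+h)=\varphi(g)+\chi(h)\qquad(g\in\Gamma_0,\ h\in H^K)
\]
is a well-defined character of the finite group $\Theta(\Gamma_0)+H^K$. Extend it to a character $\sum_{k\in K}\phi_k$ of $(\T^r)^K$. Then $\phi_k|_H=\chi_k\ne0$. Each $a\in X$ is the first component of some $g\in\Gamma_0$ with $|g|\le C\delta/\delta_0+2e^{-\gamma t/4}$. For small $\delta$ and large $t$ this gives $|\varphi(g)|\le\frac16$, as required.
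\end{proof}

Fix such a $\delta\le\delta_1$, small enough that the closed $\delta$-balls about the points of $H$ are disjoint and $p\ge\frac12$ on the ball about $0$. A point of $\T^r$ has \emph{type} $h\in H$ if it lies in the ball about $h$, and \emph{type} $*$ otherwise. The set of points of type $*$ is $H$-invariant, and its indicator satisfies $p\,\mathbf 1_*\le\mathbf 1_*\le Cp$.

Let $\mathcal C$ be the convex hull of the functions $x\mapsto\prod_{k\in I}Y_k(x_k)$ on $(\T^r)^I$, where the $Y_k$ are weights. Put $p_I(x)=\prod_{k\in I}p(x_k)$. We now find an element of $\mathcal C$ that does better than $p_I$ on all frequencies of moderate height.

\begin{lemma}\label{le:gain}
There is $c_1>0$ with the following property. Let $t\ge t_0$, and let $X\subset\LL$ be a finite set on which $\|a^W\|_t\le e^{\gamma t/2}$. Then there is $F\in\mathcal C$ such that, for $a\in X$,
\[
F(a)\ge(1+c_1)p_I(a)\ \text{ if $a_t$ has type $*$},\qquad F(a)=p_I(a)\ \text{ otherwise}.
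\]
\end{lemma}

\begin{proof}
We begin with a way of perturbing $p_I$. Let $Z_k$, $k\in I$, be real functions with $|Z_k|\le p$. Suppose that $Z_k$ has the same sum $s_k$ over every coset of $H$, and that some $s_k$ is zero. Then
\begin{equation}\label{eq:pert}
p_I(x)+\prod_{k\in I}Z_k(x_k)\in\mathcal C.
\end{equation}
Indeed, this function is the average of $\prod_k(p+\epsilon_kZ_k)(x_k)$ over all signs $\epsilon_k$ with $\prod_k\epsilon_k=1$. Each $p+\epsilon_kZ_k$ is a weight multiplied by $1+\epsilon_ks_k\ge0$. The average of $\prod_k(1+\epsilon_ks_k)$ is $1+\prod_ks_k=1$. This proves \eqref{eq:pert}.

A \emph{pattern} is a pair $(i,\tau)$, where $0\le i\le m$ and $\tau:I_i\to H\cup\{*\}$, such that $K_\tau=\tau^{-1}(*)$ contains $t$ and $\nu(K_\tau)\ge i$. The number of patterns is bounded. The \emph{rank} of a pattern is
\[
\rk\tau=\#\tau^{-1}(0)+2\#K_\tau\le2\Delta .
\]
For $a\in X$, let $K_i(a)$ be the set of $k\in I_i$ for which $a_k$ has type $*$. We say that $a$ \emph{realizes} $(i,\tau)$ if $a_k$ has type $\tau_k$ for all $k\in I_i$ and $\nu(K_{i+1}(a))=\nu(K_i(a))$. We shall use the following observation.
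\begin{enumerate}
\item[(D)] If $t\in K_i(a)$ and $\nu(K_i(a))\ge i$, then $a$ realizes a pattern $(i',\tau')$ such that either $i'=i$, or $i'>i$ and $K_{i'}(a)\supsetneq K_i(a)$.
\end{enumerate}
To see this, take the first $i'\ge i$ with $\nu(K_{i'+1}(a))=\nu(K_{i'}(a))$. Until then $\nu$ increases at each step, so $i'\le\nu(K_{i'}(a))\le m$.

Let $(i,\tau)$ be realized by some $a^0\in X$, and put $K=K_\tau$. Suppose that $a$ realizes $(i,\tau)$, and consider a class not visible in $K$. Within $I_{i+1}$, this class contains no progression on which $a$ has type $*$. By the choice of $n_0$ and \eqref{eq:vdw}, $\dist(qa_j^W,\Z^r)\le C_2\delta$ for every $j\in I_{i+1}$ in the class. Hence Lemma \ref{le:rel} applies to the set of all such differences $a-a^0$, and gives characters $\phi_k$, $k\in K$.

For $h\in H$, let $Z^h$ be the weight obtained from $p$ by moving the mass of each point whose type is not in $\{0,h,*\}$ to the point of type $0$ in its coset. Then $Z^h\le2p$ everywhere, and $Z^h\ge p$ on the points of type $h$. Define
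\[
F_{i,\tau}(x)=\cos\Big(2\pi\sum_{k\in K}\phi_k(x_k-a^0_k)\Big)\prod_{k\in K}\mathbf 1_*(x_k)\prod_{j\in I_i\setminus K}Z^{\tau_j}(x_j)\prod_{j\in I\setminus I_i}p(x_j).
\]
Put $F_{i,\tau}=0$ for patterns that are not realized. Then $|F_{i,\tau}|\le Cp_I$, and
\begin{equation}\label{eq:real}
F_{i,\tau}(a)\ge\tfrac12p_I(a)\quad\text{if $a$ realizes }(i,\tau).
\end{equation}
Expand the cosine into products of sines and cosines of the individual terms. Since $\phi_k$ is nonzero on $H$, the functions $\mathbf 1_*(x)\cos2\pi\phi_k(x-a_k^0)$ and $\mathbf 1_*(x)\sin2\pi\phi_k(x-a_k^0)$ have sum zero over each coset. So $F_{i,\tau}$ is a linear combination of boundedly many products as in \eqref{eq:pert}, with bounded coefficients. By convexity, there is a constant $\varepsilon_0>0$ such that
\[
F=p_I+\varepsilon_0\sum_{(i,\tau)}\eta^{2\Delta-\rk\tau}F_{i,\tau}\in\mathcal C\qquad\text{for all }0<\eta\le1 .
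\]

Let $a\in X$. If $a_t$ is not of type $*$, then every $F_{i,\tau}(a)$ is zero. Otherwise $a$ realizes some pattern, by (D) with $i=0$. Let $\varrho$ be the largest rank of a pattern realized by $a$.

Suppose that $F_{i,\tau}(a)<0$. Then $a$ does not realize $(i,\tau)$, by \eqref{eq:real}. Moreover $K_i(a)\supset K_\tau$, and for $j\in I_i\setminus K_\tau$ the type of $a_j$ is $\tau_j$, $0$ or $*$. Take $(i',\tau')$ from (D). Wherever $\tau'$ differs from $\tau$ on $I_i$, it contributes more to the rank. If $i'=i$, there is such a place. If $i'>i$, then $\tau'$ has a further $*$ outside $I_i$. In both cases $\rk\tau<\rk\tau'\le\varrho$.

Thus all negative terms have rank less than $\varrho$, and \eqref{eq:real} gives
\[
F(a)\ge\Big(1+\varepsilon_0\eta^{2\Delta-\varrho}\big(\tfrac12-C\eta\big)\Big)p_I(a).
\]
Choose $\eta$ with $C\eta\le\frac14$, and put $c_1=\varepsilon_0\eta^{2\Delta}/4$.
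\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tail}]
Fix $\kappa\in(0,\frac12)$ with $C_0^{3\kappa}\le e^{\gamma/4}$. The sum in question is at most $1$, so we may assume that $T$ is large. By summing a geometric series, it suffices to prove
\[
\sum_{a\in X}|\hat\mu_S(a)|^2\le CT^{-c}
\]
for every finite set $X\subset\Lambda$ on which $T<\ell(a)\le(1+\kappa)T$.

Let $\mathcal T$ be the set of integers $t$ with $|t-T|\le\kappa T$ whose window $I$ does not meet $S$. For $a\in X$ and $t\in\mathcal T$, \eqref{eq:height} gives $\|a^W\|_t\le C_0^{3\kappa T}\le e^{\gamma t/2}$. So Lemma \ref{le:gain} provides a function $F_t$ for each $t\in\mathcal T$.

Apply Lemma \ref{le:decay} with $y=(2C_1)^j$ for all $j\ge0$ such that $C_1y\le\kappa T$. The resulting intervals are disjoint, and the condition on $S$ excludes at most $s\Delta$ values of $t$. Hence each $a\in X$ has at least $c\log T$ indices $t\in\mathcal T$ at which $a_t$ has type $*$. Let $n_\rho(a)$ be the number of them that are congruent to $\rho$ modulo $\Delta$.

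For fixed $\rho$, the windows of the indices $t\in\mathcal T$ congruent to $\rho$ are disjoint subsets of $\N\setminus S$. Multiply their functions $F_t$ together, and use the weight $p$ at all other indices of $\N\setminus S$. The result is a convex combination of products of weights, so Lemma \ref{le:box}(i) yields
\[
\sum_{a\in X}(1+c_1)^{n_\rho(a)}|\hat\mu_S(a)|^2\le1 .
\]
Each $a\in X$ has $n_\rho(a)\ge c\Delta^{-1}\log T$ for some $\rho$. Summing over the $\Delta$ residues completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th:three} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)$\Rightarrow$(ii$'$). Let $\Lambda$ be a spectrum of $\mu$ with $0\in\Lambda$, and suppose that $H_0\ne H$. Take $P$ from Lemma \ref{le:parity} with $q=1$, and fix a multiple $J\ge J_0$ of $2P$. For a large integer $t$, put
\[
S=[1,J]\cup[t+1,t+J].
\]
Let $\chi_k$, $k\in S$, be the characters given by Lemma \ref{le:parity} for these two intervals. For $h=(h_k)\in H^S$, put
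\[
\chi(h)=\sum_{k\in S}\chi_k(h_k),\quad
\Lambda_h=\{\lambda\in\Lambda:\lambda_k\equiv h_k\text{ for }k\in S\},\quad
\omega(h)=\sum_{\lambda\in\Lambda_h}|\hat\mu_S(\lambda)|^2 .
\]
Each $\Lambda_h$ lies in $\LL$ and is a bi-zero set of $\mu_S$, by \eqref{eq:orth}. Also $\omega(0)\ge1$, since $0\in\Lambda$.

For $g\in H$, let $Y^g$ be the weight that equals $1/N$ off $H$ and equals the indicator of $g$ on $H$. Since $\chi_k\ne0$, the sum $\sum_{g\in H}e(\chi_k(g))Y^g(x)$ is $e(\chi_k(x))$ for $x\in H$ and is $0$ for $x\notin H$. Apply Lemma \ref{le:box}(ii) with $Y_k=Y^{h_k}$, multiply by $e(\chi(h))$, and sum over $h\in H^S$. This gives $\sum_he(\chi(h))\omega(h)=0$. Consequently
\begin{equation}\label{eq:mass}
\sum_{\chi(h)\ne0}\omega(h)\ \ge\ \sum_{\chi(h)=0}\omega(h)\ \ge\ 1 .
\end{equation}

Let $\lambda\in\Lambda_h$ with $\chi(h)\neq0$. By Lemma \ref{le:parity}, $\lambda^W\ne0$. By (A), the terms of $\lambda^W$ on $[1,1+mn)\cup[t,t+mn)$ have a common denominator independent of $\lambda$ and $t$. Lemma \ref{le:grow} gives $\|\lambda^W\|_t\ge ce^{\gamma t}$, so $\ell(\lambda)\ge t$ for large $t$. By Proposition \ref{pr:tail} with $s=2J$, the left side of \eqref{eq:mass} is at most $N^{2J}C(t-1)^{-c}$. Letting $t\to\infty$ gives a contradiction.

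(ii$'$)$\Rightarrow$(iii). The set $B$ spans $\R^r$, because $m_B$ has a finite nonempty zero set in $\T^r$. Hence $V$ is identified with the dual of $E$: the sequence $a$ corresponds to the linear form $\tilde a$ with $\tilde a(M^{-k}Ab)=\langle b,a_k\rangle$ for $b\in B$ and $k\in\Z$. Under this identification, $\sigma^{-1}$ becomes composition with $M$. The group
\[
\Gamma=\{a\in V:a_k\in\Z^r\text{ for all }k\le0\}
\]
is discrete and invariant under $\sigma^{-1}$, and it is nonzero by (ii$'$). Take a basis $g_1,\dots,g_s$ of $\Gamma$ and put $Q=(\tilde g_1,\dots,\tilde g_s)^t:E\to\R^s$. Then $Q$ is onto, $QD\subset\Z^s$, and $QM=M'Q$ for an integer matrix $M'$. The eigenvalues of $M'$ are among those of $M$, so $M'$ is expanding.

For $h\in H$, use (ii$'$) to choose $a^h\in\Gamma$ with $a^h_1\equiv h$. Let $s_h\in\Z^s$ be its coordinate vector. Then
\[
e(\langle M'^{-1}QAb,s_h\rangle)=e(\langle b,a_1^h\rangle)=e(\langle b,h\rangle)\qquad(b\in B,\ h\in H).
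\]
After division by $\sqrt N$ this matrix is unitary. So $Q$ is injective on $D$, and $(M',QD)$ is admissible.

(iii)$\Rightarrow$(i). By Theorem \ref{th:DHL}, the measure $\mu_{M',QD}$ has a spectrum $\Lambda'$. Extend $Q$ linearly to $\R^n$ and put $\Lambda=Q^*\Lambda'$. For $\lambda=Q^*\lambda'$ we have $\lambda_k=(QA)^*M'^{*-k}\lambda'$. This is the sequence of $\lambda'$ for the data $(M',QA,B)$. Hence $\Lambda$ is a bi-zero set of $\mu$. For $\xi\in\R^n$ and $J\in\N$, Lemma \ref{le:box}(ii) applied to $\mu_{M',QD}$ gives
\begin{equation}\label{eq:pars}
\sum_{\lambda\in\Lambda}\ \prod_{k=1}^Jp(\lambda_k-\xi_k)\prod_{k>J}p(\lambda_k)=1 .
\end{equation}
Give $B^\N$ the uniform product measure, and put $f_\xi(b)=e(\sum_{k\ge1}\langle b_k,\xi_k\rangle)$. The functions $f_\lambda$, $\lambda\in\Lambda$, are orthonormal, and \eqref{eq:pars} is Parseval's identity for the function $e(\sum_{k=1}^J\langle b_k,\xi_k\rangle)$. This function therefore lies in their closed span. So does its uniform limit $f_\xi$ as $J\to\infty$. Thus $\sum_{\lambda\in\Lambda}|\hat\mu(\lambda-\xi)|^2=1$ for all $\xi$, and $\Lambda$ is a spectrum of $\mu$.
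\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Apply Theorem \ref{th:main} with $B=\{0,e_1,e_2\}$ and $Ae_i=d_i$. Here $H$ has order $3$. So (ii$'$) holds as soon as it holds for one nonzero $h$, and this is statement (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:line}]
The sequences $y_k=\langle M^kv,\xi\rangle$, $k\ge0$, are exactly the real sequences annihilated by $f$. In case (i), condition (ii$'$) asks for such a sequence with $y_0\in\frac1N+\Z$ and $y_k\in\Z$ for $k\ge1$.

Suppose that one exists, and let $g$ be its monic minimal polynomial. Then $g$ divides $f$. Since $(Ny_k)$ is an integer sequence, $g\in\Z[x]$ by Fatou's lemma on rational power series. The recurrence gives $g(0)y_0\in\Z$, so $N\mid g(0)$. Conversely, given such a $g$, the solution of its recurrence with initial values $\frac1N,0,\dots,0$ has the required form.

In case (ii), the coprimality of $a$ and $b$ shows that Theorem \ref{th:three}(ii) holds exactly when $\{a,b\}\equiv\{1,2\}\pmod3$ and there is a sequence as above with $N=3$.
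\end{proof}

\begin{proof}[Proof of Corollary \ref{co:int}]
The group $L$ is a lattice in $E$, so all its characters have the form $\langle\cdot,\xi\rangle$. Theorem \ref{th:three}(ii) asks for a character that vanishes on $ML$ and maps $D$ onto $\{0,\frac13,\frac23\}$. Since $D$ generates $L/ML$, such a character takes values in $\frac13\Z/\Z$. This proves the equivalence. The group $\Gamma$ in the proof of Theorem \ref{th:main} is now the dual lattice of $L$, which gives the last assertion.
\end{proof}

Corollary \ref{co:int} contains Theorem \ref{th:old}. The following example illustrates the real case.

\begin{ex}\label{ex:1}
Let $M=\operatorname{diag}(\theta_1,\theta_2)$ be expanding and let $D=\{0,e_1,e_2\}$. Both coordinates of a zero of $m_D$ lie in $\frac13\Z\setminus\Z$. So Theorem \ref{th:three}(ii) holds exactly when $\theta_1,\theta_2\in3\Z$, in agreement with \cite{DFY}.

Now let $M=\operatorname{diag}(3,\pi)$ and $D=\{0,(1,0)^t,(2,1)^t\}$. Then $\xi=(\frac13,0)^t$ satisfies (ii), so $\mu_{M,D}$ is spectral. Here $E=\R^2$ and $M$ is not similar to an integer matrix. Hence $Q$ cannot be invertible.
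\end{ex}

\begin{re}
Corollary \ref{co:line} answers the final question of \cite{LZWC}. Let $M\in M_2(\Z)$ be expanding and let $D=\{0,a,b\}v$, with $0\neq v\in\Z^2$ and $\gcd(a,b)=1$. If $v$ is not an eigenvector of $M$, then $\mu_{M,D}$ is spectral exactly when $\{a,b\}\equiv\{1,2\}\pmod3$ and $3\mid\det M$. If $Mv=\theta v$, the last condition must be replaced by $3\mid\theta$. The necessity of $3\mid\det M$, conjectured in \cite{LZWC}, also follows from \cite{WT}. Three collinear digits with an irrational ratio never give a spectral measure, since $m_D$ then has no zeros.
\end{re}

\begin{re}\label{re:four}
Theorem \ref{th:three} does not extend to all sets of four digits. Take the well-known example $M=4$ and $D=\{0,1,8,9\}$. Then $\mu_{M,D}$ is normalized Lebesgue measure on $[0,1]\cup[2,3]$, which has the spectrum $\Z+\{0,\frac14\}$. A map $Q$ as in (iii) would be multiplication by an integer. The digits $0$ and $8$ would then give equal rows in the matrix of Definition \ref{de:adm}.
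\end{re}

We have considered equal probabilities only; for the necessity of this restriction, see Deng and Chen \cite{DC}. Our method depends on the subgroup $H$, and it does not decide the following weaker statement for general digit sets. On the line with integer digits it is Lu's theorem \cite{Lu}.

\smallskip
{\bf (Qu 2):} Let $M\in M_n(\R)$ be expanding and let $D\subset\R^n$ be any finite set with $\#D\ge2$. If $\mu_{M,D}$ is spectral, must the characteristic polynomial of $M|_E$ have a nonconstant monic divisor in $\Z[x]$?

\end{document}
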